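\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\Hh{{\mathcal H}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{{\rm Tr}}
\newcommand\one{{\bf 1}}
\renewcommand\rho\varrho

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf Free Energy of a Dilute Bose Gas:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Seiringer's lower bound on the free energy of a
dilute Bose gas in three dimensions. The bound states that a repulsive
interaction with scattering length $a$ raises the free energy per unit volume
by at least $4\pi a(2\rho^2-[\rho-\rho_c]_+^2)$ to leading order, where $\rho$
is the density and $\rho_c$ the critical density of the ideal gas. Hard cores
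are allowed. The relative error is of order $(a\rho^{1/3})^{1/15}$, uniformly
from zero temperature up to any fixed multiple of the critical temperature.
After the interaction has been softened, the Golden--Thompson inequality
reduces the problem to an average in the ideal gas, whose particles form a
Poisson process with intensity given by a Gaussian field. The Poisson average
is estimated by a direct computation, and the Gaussian one by concentration of
measure.
\end{abstract}

\numberwithin{equation}{section}

\section{Introduction and Main Result}

At low density $\rho$, the thermodynamics of a Bose gas depends on the
interaction, to leading order, only through the scattering length $a$. For the
ground state energy per unit volume this is the formula
\begin{equation}\label{e0}
e_0(\rho)\approx 4\pi a\rho^2 \qquad (a^3\rho\ll 1)\,,
\end{equation}
in units where $\hbar=2m=1$. The upper bound goes back to Dyson \cite{dyson},
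and the lower bound is due to Lieb and Yngvason \cite{LY}; see also
\cite{LSSY}. At temperatures of the order of the critical one, the
corresponding lower bound on the free energy was proved by Seiringer \cite{S}.
A matching upper bound was found by Yin \cite{yin}, and has since been
simplified \cite{BBCD} and carried to the next order \cite{BOS}.

The proof in \cite{S} is long. It substitutes numbers for the low momentum
modes, bounds a relative entropy, and localizes this bound in space by the
method of \cite{Sjel}. The localization requires a reference state with
correlations of finite range, and several further steps are needed to pay for
that modification. The same scheme underlies the later results on the
Gross--Pitaevskii limit \cite{DS} and on two dimensions \cite{DMS}. Sharper
lower bounds have been obtained by other methods \cite{HHNST,FJGMOT}, but only
far below the critical temperature. We know of no other proof that reaches the
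critical temperature.

Here we prove the theorem of \cite{S} without relative entropies, and without
estimating any correlation in the interacting state. A Dyson lemma replaces
the interaction by a soft potential $W$ that couples only particles lying in
the same small box. By the Golden--Thompson inequality it is then enough to
bound the expectation of $e^{-\beta W}$ in the {\it ideal} gas. Given a certain
Gaussian field, the particles of the ideal gas are Poisson distributed, and so
the boxes become independent. What is left is the exponential moment of a
Lipschitz function of Gaussian variables.

\subsection{Definition of the Model}

Let $\Lambda=\R^3/L\Z^3$, with volume $|\Lambda|=L^3$ and distance function
$d$. On the bosonic space $\Hh_N=L^2_{\rm sym}(\Lambda^N)$ we consider
\begin{equation}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{1\le i<j\le N}v(d(x_i,x_j))\,.
\end{equation}
The potential $v:\R_+\to[0,\infty]$ is measurable and vanishes for $r>R_0$.
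The operator $H_N$ is defined by its quadratic form, on those $H^1$ functions
for which the form is finite. This covers hard cores. The {\it free energy}
per unit volume at inverse temperature $\beta$ is
\begin{equation}
f(\beta,\rho)=-\lim\frac1{\beta|\Lambda|}\ln\Tr\, e^{-\beta H_N}\,,
\end{equation}
the limit being $N,L\to\infty$ at $N/|\Lambda|=\rho$. For its existence, see
\cite{rue}.

\subsection{Ideal Bose Gas}

For $\mu\le0$, the pressure and the density of the ideal gas are
\begin{equation}
P_\mu=-\frac1\beta\int_{\R^3}\frac{dp}{(2\pi)^3}
\ln\big(1-e^{-\beta(p^2-\mu)}\big)\,,\qquad
\rho_\mu=\int_{\R^3}\frac{dp}{(2\pi)^3}\,\frac1{e^{\beta(p^2-\mu)}-1}\,.
\end{equation}
Both are continuous and increasing in $\mu$. At $\mu=0$ the pressure is a
multiple of $\beta^{-5/2}$, and the density is the {\it critical density}
$\rho_c(\beta)$, a multiple of $\beta^{-3/2}$. For $v=0$ the free energy equals
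\begin{equation}\label{f0}
f_0(\beta,\rho)=\sup_{\mu\le0}\,\{\mu\rho-P_\mu\}\le 0\,.
\end{equation}
The maximizer $\mu_0$ is determined by
$\rho_{\mu_0}=\min\{\rho,\rho_c(\beta)\}$.

\subsection{Scattering Length}

The scattering length $a\in[0,R_0]$ of $v$ is characterized as follows
\cite[App.~C]{LSSY}. For every $r>R_0$,
\begin{equation}\label{scat}
\frac{4\pi a}{1-a/r}=\inf_u\int_{|x|\le r}dx\,
\Big(|\nabla u|^2+\tfrac12v(|x|)\,u^2\Big)\,,
\end{equation}
where $u$ ranges over the non-negative radial functions that equal $1$ on
$|x|=r$. Since $v\ge0$ we always have $f\ge f_0$. This settles the case $a=0$,
and we assume $a>0$ from now on.

\subsection{Main Theorem}

We write $[\,\cdot\,]_+=\max\{\,\cdot\,,0\}$.

\begin{thm}[Lower bound on the free energy]\label{T1}
There is a non-decreasing function $C:\R_+\to\R_+$, independent of $v$, such
that for all $\beta,\rho>0$
\begin{equation}\label{main}
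f(\beta,\rho)\ge f_0(\beta,\rho)
+4\pi a\big(2\rho^2-[\rho-\rho_c(\beta)]_+^2\big)(1-\delta)\,,
\end{equation}
where
\begin{equation}
\delta=C\big((\beta\rho^{2/3})^{-1}\big)\,(R_0/a)^{2/15}\,
(a\rho^{1/3})^{1/15}\,.
\end{equation}
\end{thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item[1.] This is Theorem~1 of \cite{S}, with the dependence on $R_0$ made
explicit and with the exponent $1/15$ in place of approximately $0.00087$. We
have not optimized the exponent.

\item[2.] In \cite{S} the lowest temperatures are treated separately, by means
of \cite{LY}. We do not need that result. Since $e_0(\rho)\ge f(\beta,\rho)$
for all $\beta$, the lower bound in (\ref{e0}) is in fact a corollary, though
with a smaller exponent than the $3/17$ of \cite{LY}.

\item[3.] Apart from the Poincar\'e and Sobolev inequalities, we quote two
general facts. The first is the {\it Golden--Thompson inequality}
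\cite{golden,thompson}, \cite[Ch.~8]{simon}: if $A$ and $B$ are self-adjoint,
$e^{-A}$ is trace class and $B$ is bounded, then
\begin{equation}\label{GT}
\Tr\,e^{-A-B}\le\Tr\,e^{-A}e^{-B}\,.
\end{equation}
The second is {\it Gaussian concentration} \cite[Thm.~5.5]{BLM}: if $\xi$ is a
standard Gaussian vector in $\R^n$ and $F:\R^n\to\R$ has Lipschitz constant
$K$, then
\begin{equation}\label{GC}
\ln\E\,e^{F(\xi)}\le\E F(\xi)+\tfrac12K^2\,.
\end{equation}

\item[4.] Several ideas in the proof are borrowed. Trading kinetic energy for
a soft potential is due to Dyson \cite{dyson} and Lieb and Yngvason \cite{LY},
and using only high momenta for this purpose is due to Lieb, Seiringer and
Solovej \cite{LSS}. From \cite{S} we take the idea of thinning out the
scatterers, and that of freezing the low modes and estimating uniformly in
their values. The function $m^2/(1+m)$ also appears there.
Lemma~\ref{cox} is the classical representation of a thermal state by coherent
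states \cite{glauber,sudarshan}, in the point process form of Macchi
\cite{macchi}. The average over pairings in Lemma~\ref{poisson} is Hoeffding's
\cite{hoeffding}. Inequality (\ref{GT}) has also been used in deriving
classical field theories from Bose gases, for instance in \cite{LNZ}. What we
believe to be new is the combination of these tools, and the form of the Dyson
lemma that makes it possible.
\end{itemize}

The proof occupies Section~2, except for the proof of the Dyson lemma, which
is in the appendix.

\numberwithin{equation}{subsection}

\section{Proof of Theorem~\ref{T1}}

Rescaling lengths, we may take $\rho=1$, so that $N=|\Lambda|$. We fix
$\beta_0>0$, assume $\beta\ge\beta_0$, and put
\[
\eps=a^{1/15}\,.
\]
In this section and in the appendix, $C$ denotes constants that depend on
$\beta_0$ only. Sums over $p$ run over $\frac{2\pi}L\Z^3$, and $\|\cdot\|$ is
the norm of $L^2(\Lambda)$. All estimates are for large $L$, where ``large''
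may depend on all the other parameters.

\subsection{Choice of Parameters}

We first dispose of the trivial cases and fix the length scales.

If $\delta\ge1$, then (\ref{main}) follows from $f\ge f_0$. Now $\delta$ is a
constant times $(R_0^2/a)^{1/15}$, and $(R_0^2/a)^{1/15}\ge\eps$. By taking
the constant large, we may therefore assume that $R_0^2\le a$, and that $\eps$
is as small as we please, depending on $\beta_0$. It then suffices to prove
\begin{equation}\label{goal}
f(\beta,1)\ge f_0(\beta,1)+4\pi a\big(2-[1-\rho_c(\beta)]_+^2\big)-Ca\eps\,.
\end{equation}
(The value at $1/\beta_0$ of the function in the theorem is the smallest
constant for which (\ref{main}) holds for all $v$ and all $\beta\ge\beta_0$.)
Until Subsection~\ref{unif} we also assume
\begin{equation}\label{range}
\beta\le\beta_1\equiv\eps^{-13/2}\,.
\end{equation}

Choose $\ell\in[\eps/2,\eps]$ such that $L/\ell$ is an integer, and set
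\[
k=\lceil\eps^{-3/2}\rceil\,,\qquad R=\frac{\ell}{k+4}\,.
\]
Divide $\Lambda$ into cubes $Q$ of side $\ell$, called {\it boxes}. The
{\it core} $Q^\circ$ of a box is the concentric cube of side $kR$. It is
divided into $k^3$ {\it cells} of side $R$, and we write $x\sim y$ if $x$ and
$y$ belong to the same cell. For $y\in Q^\circ$, the open ball of radius $2R$
around $y$ lies in $Q$ and contains the cell of $y$.

Since $a=\eps^{15}$ and $R$ is of order $\eps^{5/2}$, we have
$|Q^\circ|\ge(1-C\eps)\ell^3$ and
\begin{equation}\label{par}
R_0^3\le aR^2\,,\qquad \frac aR\le\eps^2\,,\qquad
\frac{R^2}{\ell^3}\le C\eps^2\,,\qquad \frac{\beta a}{R^3}\le C\eps\,.
\end{equation}

\subsection{Dyson Lemma}

In this subsection we replace $v$ by a bounded interaction that does not
couple different boxes. Each particle is allowed to see at most one other
particle in each box. The error due to low momenta is then so small that it
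can be paid for by the kinetic energy. This removes the need for the negative
potentials that occur in \cite{LSS,S}.

For a constant $c>0$, let
\begin{equation}
b=4\pi a(1-c\eps)\,,\qquad
t(p)=\begin{cases}(1-ca\eps)\,p^2&\text{for }|p|\le1/\eps\,,\\
\eps\,p^2&\text{for }|p|>1/\eps\,.\end{cases}
\end{equation}

\begin{lem}\label{dys}
There is a universal constant $c$ with the following property. Take any
collection of boxes, and one point $y_Q\in Q^\circ$ for each of them. Then, as
quadratic forms on $L^2(\Lambda)$,
\begin{equation}\label{dyseq}
-\Delta+\tfrac12\sum_Qv(d(x,y_Q))\ \ge\
t(-i\nabla)+\frac b{R^3}\sum_Q\one(x\sim y_Q)\,.
\end{equation}
\end{lem}

The proof is given in the appendix. To apply the lemma, write
\[
H_N=\sum_{i=1}^N\Big[-\Delta_i+\tfrac12\sum_{j\ne i}v(d(x_i,x_j))\Big]\,,
\]
and fix $i$ and all $x_j$ with $j\ne i$. In each core that contains some of
these $x_j$, select one of them as $y_Q$. As $v\ge0$, the interaction of
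particle $i$ with the points not selected can be dropped. We apply
(\ref{dyseq}), average over all selections, and sum over $i$.

Let $n_Q$ be the total number of particles in $Q^\circ$. If $x_i\in Q^\circ$,
there are $n_Q-1$ candidates for $y_Q$. Hence
\begin{equation}\label{HTW}
H_N\ge T_N+W\,,\qquad T_N=\sum_{i=1}^Nt(-i\nabla_i)\,,\qquad W=\sum_QW_Q\,,
\end{equation}
where $W_Q=0$ for $n_Q\le1$, and otherwise
\begin{equation}
W_Q=\frac b{R^3}\,\frac1{n_Q-1}
\sum_{i\ne j\,:\ x_i,x_j\in Q^\circ}\one(x_i\sim x_j)\,.
\end{equation}
The sum is over ordered pairs. The same formula defines $W$ for any number $n$
of particles. It is a symmetric function with $0\le W\le nb/R^3$.

\subsection{Coherent States}

Next we bound the partition function by a classical expectation value.

Fix $\mu<\mu_0$. Then $\mu<0$ and $\rho_\mu\le1$. Let
\begin{equation}
\gamma_p=\frac1{e^{\beta(t(p)-\mu)}-1}\,,\qquad \Xi=\prod_p(1+\gamma_p)\,.
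\end{equation}
Let $\phi_p$ be independent complex random variables with densities
$(\pi\gamma_p)^{-1}e^{-|\phi_p|^2/\gamma_p}$, and denote expectation with
respect to them by $\E$. Since $\sum_p(1+p^2)\gamma_p<\infty$, the field
\[
\phi(x)=|\Lambda|^{-1/2}\sum_p\phi_p\,e^{ipx}
\]
is almost surely in $H^1(\Lambda)$. For a function $F\ge0$ of finite particle
configurations, let
\begin{equation}\label{poi}
\langle F\rangle_\phi=e^{-\|\phi\|^2}\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}
F(x_1,\dots,x_n)\prod_{i=1}^n|\phi(x_i)|^2\,dx_i\,.
\end{equation}
This is the expectation of $F$ in the Poisson process with intensity
$|\phi|^2$.

\begin{lem}\label{cox}
If $F\ge0$ is symmetric and bounded for each $n$, then
\[
\sum_{n\ge0}\Tr_{\Hh_n}\big[e^{-\beta(T_n-\mu n)}F\big]
=\Xi\ \E\,\langle F\rangle_\phi\,.
\]
\end{lem}

\begin{proof}
Formula (\ref{poi}) is the expectation of the multiplication operator $F$ in
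the coherent state
$|\phi\rangle=e^{-\|\phi\|^2/2}\bigoplus_n\phi^{\otimes n}/\sqrt{n!}$. In the
basis of momentum occupation numbers $(n_p)$, this vector has components
$\prod_pe^{-|\phi_p|^2/2}\phi_p^{n_p}/\sqrt{n_p!}$. Integration in polar
coordinates gives
\[
\E\,\frac{e^{-|\phi_p|^2}\phi_p^{\,n}\,\overline{\phi_p}^{\,m}}{\sqrt{n!\,m!}}
=\delta_{nm}\frac{\gamma_p^n}{(1+\gamma_p)^{n+1}}
=\delta_{nm}\frac{e^{-\beta n(t(p)-\mu)}}{1+\gamma_p}\,.
\]
Therefore
$\E\,|\phi\rangle\langle\phi|=\Xi^{-1}\bigoplus_ne^{-\beta(T_n-\mu n)}$.
\end{proof}

By (\ref{HTW}), the min-max principle and (\ref{GT}),
\[
\Tr\,e^{-\beta H_N}\le\Tr_{\Hh_N}\,e^{-\beta T_N}e^{-\beta W}\,.
\]
Let $\zeta\ge0$, and take $F=(1+\zeta)^ne^{-\beta W}$ in Lemma~\ref{cox}. All
terms of the sum over $n$ are non-negative, and we keep only the one with
$n=N$. The factor $(1+\zeta)^n$ can be absorbed into the intensity in
(\ref{poi}). We obtain
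\begin{equation}\label{basic}
\Tr\,e^{-\beta H_N}\le\frac{e^{-\beta\mu N}\,\Xi}{(1+\zeta)^N}\
\E\Big[e^{\zeta\|\phi\|^2}
\big\langle e^{-\beta W}\big\rangle_{\sqrt{1+\zeta}\,\phi}\Big]\,.
\end{equation}
The parameter $\zeta$ will account for the shift of the chemical potential
caused by the interaction.

\subsection{Interaction Energy, Part 1}

We now estimate the Poisson average for an arbitrary fixed $\phi$. The result
is a quartic interaction for the mean values
\[
z_Q=\frac1{|Q^\circ|}\int_{Q^\circ}dx\,\phi(x)\,.
\]

\begin{lem}\label{poisson}
There is a number $b'$ with $4\pi a(1-C\eps)\le b'\le4\pi a$ such that, for
all $\phi\in L^2(\Lambda)$,
\begin{equation}\label{poieq}
\ln\big\langle e^{-\beta W}\big\rangle_\phi
\le-\beta b'\ell^3\sum_Q\frac{|z_Q|^4}{1+\eps^3|z_Q|^2}\,.
\end{equation}
\end{lem}

\begin{proof}
The configurations in different cores are independent, so it suffices to treat
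one box. The number $n_Q$ is Poisson distributed with mean
$m=\int_{Q^\circ}|\phi|^2$, and we may assume $m>0$. Given $n_Q=n$, the
positions $x_1,\dots,x_n$ are independent and identically distributed. There
are $k^3$ cells, so by Schwarz's inequality $x_1\sim x_2$ has probability at
least $k^{-3}$.

For $n\ge2$, $W_Q$ equals $nb/R^3$ times the average of $\one(x_i\sim x_j)$
over all pairs. Since $n\ge2\lfloor n/2\rfloor$,
\[
W_Q\ge\frac1{n!}\sum_{\pi\in S_n}\ \frac{2b}{R^3}
\sum_{l=1}^{\lfloor n/2\rfloor}\one\big(x_{\pi(2l-1)}\sim x_{\pi(2l)}\big)\,.
\]
For each permutation $\pi$, the terms of the inner sum are independent. By
convexity of the exponential function, the conditional expectation of
$e^{-\beta W_Q}$ is thus at most
\[
(1-g)^{\lfloor n/2\rfloor}\le e^{-g\lfloor n/2\rfloor}\,,\qquad
g=k^{-3}\big(1-e^{-2\beta b/R^3}\big)\,.
\]
This bound is also true for $n=0,1$.

The sum over $n$ is explicit. With $u=me^{-g/2}$ and $\eta=e^{g/2}-1$, so that
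$m-u=\eta u$, we have
\[
e^{-m}\sum_{n\ge0}\frac{m^n}{n!}e^{-g\lfloor n/2\rfloor}
=e^{-m}\big(\cosh u+e^{g/2}\sinh u\big)
=e^{-\eta u}\Big(1+\eta\,\frac{1-e^{-2u}}2\Big)\,.
\]
The elementary inequality $e^{-2u}\ge(1-u)/(1+u)$ says that
$(1-e^{-2u})/2\le u/(1+u)$. Hence
\[
\ln\big\langle e^{-\beta W_Q}\big\rangle_\phi\le-\frac{\eta u^2}{1+u}
\le-\frac{ge^{-g}}2\,\frac{m^2}{1+m}\,.
\]
The function $m^2/(1+m)$ is increasing, $m\ge|Q^\circ||z_Q|^2$, and
$|Q^\circ|\le\eps^3$. Finally, $g\le k^{-3}\le\eps$, and the last bound in
(\ref{par}) gives $g\ge(1-C\eps)\,2\beta b/|Q^\circ|$. Therefore
\[
\tfrac12ge^{-g}|Q^\circ|^2\ge4\pi a\beta\ell^3(1-C\eps)\,,
\]
and (\ref{poieq}) follows.
\end{proof}

The right side of (\ref{poieq}) decreases when $\phi$ is multiplied by
$\sqrt{1+\zeta}$. We may thus use it, as it stands, in (\ref{basic}).

\subsection{The Free Gas}

Before averaging over $\phi$, we compare the gas with dispersion $t(p)$ to the
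ideal gas.

The modes whose fluctuations we shall exploit are those in the shell
\[
S=\{p:\ \eps<|p|\le1/\eps\}\,.
\]
Their contribution to $z_Q$ is a centered complex Gaussian variable $G_Q$ with
rotation invariant distribution. Its variance is the same for all boxes,
namely
\begin{equation}
\sigma\equiv\E|G_Q|^2=\frac1{|\Lambda|}\sum_{p\in S}\gamma_p\,\chi(p)^2\,,
\end{equation}
where $\chi(p)$ is the mean of $\cos(px)$ over $[-kR/2,kR/2]^3$.

\begin{lem}\label{free}
For large $L$,
\[
\frac{\ln\Xi}{\beta|\Lambda|}\le P_\mu+Ca\eps\,,\qquad
\frac1{|\Lambda|}\sum_pp^2\gamma_p\le C\,,\qquad
|\sigma-\rho_\mu|\le C\eps\,.
\]
\end{lem}

\begin{proof}
As $\mu<0$, the Riemann sums converge to the corresponding integrals, and we
estimate those. For $|p|>1/\eps$ we have
$\ln(1+\gamma_p)\le\gamma_p\le2e^{-\beta_0\eps p^2}$. This region contributes
at most $C\eps^{-5/2}e^{-\beta_0/(2\eps)}\le Ca\eps$ to the first two
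quantities. For $|p|\le1/\eps$, the substitution $p\to(1-ca\eps)^{-1/2}p$
leads to the integrals of the ideal gas, up to factors $1+O(a\eps)$. These
integrals are bounded by $C$, because $\beta\ge\beta_0$ and $\mu<0$. This
proves the first two claims, and also $\sigma\le\rho_\mu+C\eps$.

For the lower bound on $\sigma$, note that $\chi(p)\ge1-\eps^2p^2/2$. Hence
$\chi^2\ge2\chi-1\ge1-\eps^2p^2$, and the last expression is negative for
$|p|>1/\eps$. Thus
\[
\sigma\ge\frac1{|\Lambda|}\sum_{|p|>\eps}(1-\eps^2p^2)\gamma_p
\ge\frac1{|\Lambda|}\sum_{|p|>\eps}\frac1{e^{\beta(p^2-\mu)}-1}-C\eps^2\,,
\]
by the second claim and $t(p)\le p^2$. The ball $|p|\le\eps$ contributes at
most $\int_{|p|\le\eps}dp\,(\beta p^2)^{-1}\le C\eps$ to $\rho_\mu$, and the
proof is complete.
\end{proof}

In particular $\sigma\le2$. We now choose
\begin{equation}\label{zeta}
\lambda=1+\sigma\le3\,,\qquad \zeta=\frac{2\lambda\beta b'}{1+\eps}\,.
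\end{equation}

\subsection{Interaction Energy, Part 2}

The goal of this subsection is the following bound on the expectation value in
(\ref{basic}):
\begin{equation}\label{gauss}
\frac1{\beta|\Lambda|}\ln\E\Big[e^{\zeta\|\phi\|^2}
\big\langle e^{-\beta W}\big\rangle_{\sqrt{1+\zeta}\,\phi}\Big]
\le b'(\lambda^2-2\sigma)+Ca\eps\,.
\end{equation}
We complete the square in the quartic interaction and truncate it. For
$z\in\C$ let
\[
\Phi(z)=\min\big\{(|z|^2-\lambda)^2,\ 1/\eps\big\}\,.
\]
This function has Lipschitz constant at most $C/\eps$, since its gradient is
$4|z|\,\big||z|^2-\lambda\big|$ in modulus where
$\big||z|^2-\lambda\big|<\eps^{-1/2}$, and $\Phi$ is constant elsewhere.

\begin{lem}\label{square}
For all $z\in\C$ and all boxes $Q$,
\begin{align}
\frac{|z|^4}{1+\eps^3|z|^2}-2\lambda|z|^2&\ge\Phi(z)-\lambda^2-\eps\,,
\label{sq1}\\
\E\,\Phi(z+G_Q)&\ge2\sigma-C\eps\,.\label{sq2}
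\end{align}
\end{lem}

\begin{proof}
Put $s=|z|^2$. For $s\le2\eps^{-1/2}$, the left side of (\ref{sq1}) is at
least $(s-\lambda)^2-\lambda^2-\eps^3s^3$, and
$\eps^3s^3\le8\eps^{3/2}\le\eps$. For $s>2\eps^{-1/2}$ we have
$s/(1+\eps^3s)-2\lambda\ge\eps^{-1/2}$, so the left side exceeds
$1/\eps\ge\Phi(z)$.

To prove (\ref{sq2}), let $D=|z+G_Q|^2-\lambda$. The variable $|z+G_Q|^2$ has
mean $s+\sigma$ and variance $2\sigma s+\sigma^2$. Therefore
\begin{equation}\label{key}
\E D^2=(s-1)^2+2\sigma s+\sigma^2=(s-1+\sigma)^2+2\sigma\ge2\sigma\,.
\end{equation}
If $s\le6$, then $\E D^4\le C$, and (\ref{sq2}) follows from
$\min\{D^2,1/\eps\}\ge D^2-\eps D^4$. If $s>6$, we use that
${\rm Re}\,\bar zG_Q\ge0$ with probability at least $1/2$. On this event
$D\ge3$, and so $\E\,\Phi(z+G_Q)\ge9/2\ge2\sigma$.
\end{proof}

The variance in (\ref{key}) is the source of the exchange term in
(\ref{main}), and the minimum over $s$ is attained at $[1-\sigma]_+$, which is
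the condensate density up to a small error.

On each box, Poincar\'e's inequality gives
$\|\phi-z_Q\|_{L^2(Q)}\le C\ell\|\nabla\phi\|_{L^2(Q)}$, as the core fills
more than half of the box. Since $\ell\le\eps$, it follows that
\[
\|\phi\|^2\le(1+\eps)\,\ell^3\sum_Q|z_Q|^2+C\eps\|\nabla\phi\|^2\,.
\]
We combine this with (\ref{poieq}), (\ref{zeta}) and (\ref{sq1}), and find
\begin{equation}\label{XY}
\zeta\|\phi\|^2+\ln\big\langle e^{-\beta W}\big\rangle_{\sqrt{1+\zeta}\,\phi}
\le\beta b'|\Lambda|(\lambda^2+\eps)-X+Y\,,
\end{equation}
where
\[
X=\beta b'\ell^3\sum_Q\Phi(z_Q)\,,\qquad
Y=\kappa\|\nabla\phi\|^2\,,\qquad \kappa=C\beta a\eps\,.
\]
By Schwarz's inequality,
\begin{equation}\label{CS}
\ln\E\,e^{-X+Y}\le\tfrac12\ln\E\,e^{-2X}+\tfrac12\ln\E\,e^{2Y}\,.
\end{equation}

The second term can be computed. We have $\gamma_p\le1/(\beta t(p))$ and
$t(p)\ge\eps p^2$, whence $2\kappa p^2\gamma_p\le Ca\le1/2$. By
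Lemma~\ref{free},
\begin{equation}\label{Y}
\ln\E\,e^{2Y}=-\sum_p\ln(1-2\kappa p^2\gamma_p)
\le4\kappa\sum_pp^2\gamma_p\le C\beta a\eps|\Lambda|\,.
\end{equation}

For the first term, we fix all $\phi_p$ with $p\notin S$, and write $\E_S$ for
the expectation over the finitely many remaining modes. Then $z_Q$ is a
constant plus $G_Q$. Whatever these constants are, (\ref{sq2}) shows that
\[
\E_SX\ge\beta b'|\Lambda|(2\sigma-C\eps)\,.
\]
Moreover, for any two fields $\phi$ and $\phi'$,
\[
|X(\phi)-X(\phi')|\le\frac{C\beta a}\eps\int_\Lambda dx\,|\phi-\phi'|
\le\frac{C\beta a}\eps\,|\Lambda|^{1/2}\,\|\phi-\phi'\|\,.
\]
For $p\in S$ write $\phi_p=\sqrt{\gamma_p/2}\,(\xi_p+i\xi_p')$ with
independent standard Gaussian variables $\xi_p$ and $\xi'_p$. On $S$ we have
$\gamma_p\le2/(\beta\eps^2)$. As a function of these variables, $2X$ therefore
has a Lipschitz constant $K$ with
\[
K^2\le C\beta a^2\eps^{-4}|\Lambda|\le C\beta a\eps|\Lambda|\,.
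\]
Inequality (\ref{GC}) now yields
\begin{equation}\label{X}
\ln\E_S\,e^{-2X}\le-4\sigma\beta b'|\Lambda|+C\beta a\eps|\Lambda|\,.
\end{equation}
The right side does not depend on the modes that were fixed, so (\ref{X})
holds with $\E$ in place of $\E_S$. Together, (\ref{XY})--(\ref{X}) prove
(\ref{gauss}).

\subsection{Final Lower Bound}

It remains to collect the terms in (\ref{basic}).

Since $\zeta\le C\beta a\le C\eps$, we have
$\beta^{-1}\ln(1+\zeta)\ge2\lambda b'-Ca\eps$. Using also $N=|\Lambda|$,
Lemma~\ref{free} and (\ref{gauss}), we get
\[
-\frac1{\beta|\Lambda|}\ln\Tr\,e^{-\beta H_N}
\ge\mu-P_\mu+b'\big(2\lambda-\lambda^2+2\sigma\big)-Ca\eps\,.
\]
The expression in parentheses equals $2-(1-\sigma)^2$. We replace $b'$ by
$4\pi a$ and $\sigma$ by $\rho_\mu$, at a cost of $Ca\eps$, and let
$L\to\infty$. This gives
\begin{equation}
f(\beta,1)\ge\mu-P_\mu+4\pi a\big(2-(1-\rho_\mu)^2\big)-Ca\eps
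\end{equation}
for every $\mu<\mu_0$, with $C$ independent of $\mu$. As $\mu\uparrow\mu_0$,
we have $\mu-P_\mu\to f_0(\beta,1)$ and $1-\rho_\mu\to[1-\rho_c(\beta)]_+$.
Thus (\ref{goal}) holds for $\beta_0\le\beta\le\beta_1$.

\subsection{Uniformity in the Temperature}\label{unif}

Finally, we remove the restriction (\ref{range}) by monotonicity. The point is
that at $\beta_1$ the free energy of the ideal gas is already negligible.

Let $\beta>\beta_1$. The entropy is non-negative, so $f$ is non-decreasing in
$\beta$. Taking $\mu=0$ in (\ref{f0}) shows that
$f_0(\beta_1,1)\ge-C\beta_1^{-5/2}=-C\eps^{65/4}\ge-Ca\eps$. Hence
(\ref{goal}) at $\beta_1$ implies
\begin{equation}
f(\beta,1)\ge f(\beta_1,1)\ge4\pi a-Ca\eps\,.
\end{equation}
On the other hand, $f_0(\beta,1)\le0$, and
\[
2-[1-\rho_c(\beta)]_+^2\le1+2\rho_c(\beta_1)\le1+C\eps\,.
\]
So (\ref{goal}) holds for $\beta>\beta_1$ as well, and Theorem~\ref{T1} is
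proved.\hfill$\square$

\appendix
\numberwithin{equation}{section}

\section{Appendix: Proof of Lemma~\ref{dys}}

Only the first three bounds in (\ref{par}) are used here, and all constants
are universal. Note that $R_0^3\le aR^2$ and $a\le R_0$ imply $R_0\le R$.

Let $\psi\in H^1(\Lambda)$ have finite energy. Write $\psi=\psi_<+\psi_>$,
where $\psi_<$ contains the momenta $|p|\le1/\eps$, and put
$M_Q=\sup_Q|\nabla\psi_<|$. By the Sobolev embedding $H^2\subset L^\infty$ on
a cube,
\[
M_Q^2\le C\ell^{-3}\int_Qdx\,\big(|\nabla\psi_<|^2+\ell^2|\nabla^2\psi_<|^2
+\ell^4|\nabla^3\psi_<|^2\big)\,.
\]
We sum over all boxes and use Plancherel's identity. Since $\ell|p|\le1$ for
the momenta in $\psi_<$, we obtain
\begin{equation}\label{MQ}
\sum_QM_Q^2\le C\ell^{-3}\|\nabla\psi_<\|^2\,.
\end{equation}

Now consider one box of the collection, and place the origin at $y_Q$. Let
$B\subset Q$ be the ball $|x|<2R$, and let $q\subset B$ be the cell containing
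the origin. For $u\in H^1(B)$ set
\[
{\mathcal E}(u)=\int_Bdx\,\Big(|\nabla u|^2+\tfrac12v(|x|)|u|^2\Big)\,,
\]
and let $\bar u$ be the mean of $u$ over $\partial B$. Replacing $u$ by the
modulus of its spherical average does not increase ${\mathcal E}$. Hence
(\ref{scat}) gives $4\pi a|\bar u|^2\le{\mathcal E}(u)$. Poincar\'e's
inequality, together with the trace theorem and scaling, gives
$\|u-\bar u\|_{L^2(B)}\le CR\|\nabla u\|_{L^2(B)}$. As $|q|=R^3$ and
$a/R\le\eps^2$, we conclude that
\begin{equation}\label{one}
\Big(\frac{4\pi a}{R^3}\Big)^{1/2}\|u\|_{L^2(q)}
\le\sqrt{4\pi a}\,|\bar u|+C\sqrt{\frac aR}\,\|\nabla u\|_{L^2(B)}
\le(1+C\eps)\,{\mathcal E}(u)^{1/2}\,.
\end{equation}

We apply (\ref{one}) to $\psi$, after removing the variation of its low
momentum part outside the range of the potential. That is, we take
\[
u(x)=\psi(x)-h(x)\big(\psi_<(x)-\psi_<(0)\big)\,,\qquad
h(x)=\min\big\{1,\,[\,|x|/R_0-1]_+\big\}\,.
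\]
Then $u=\psi$ for $|x|\le R_0$, and on $B$ we have
\[
|u-\psi|\le2RM_Q\,,\qquad
|\nabla u-\nabla\psi_>|\le3M_Q\,\one(|x|\le2R_0)\,.
\]
Let
\[
E_Q=\int_Bdx\,\Big(|\nabla\psi_>|^2+\tfrac12v(|x|)|\psi|^2\Big)\,.
\]
By the triangle inequality and $R_0^3\le aR^2$,
\[
{\mathcal E}(u)^{1/2}\le E_Q^{1/2}+CR_0^{3/2}M_Q
\le E_Q^{1/2}+C\sqrt a\,RM_Q\,.
\]
Replacing $u$ by $\psi$ on the left side of (\ref{one}) also costs at most
$C\sqrt a\,RM_Q$. After squaring, and using
$(x+y)^2\le(1+\eps)x^2+(1+\eps^{-1})y^2$, we arrive at
\begin{equation}
\frac{4\pi a}{R^3}\int_qdx\,|\psi|^2
\le(1+C\eps)E_Q+\frac{CaR^2}\eps\,M_Q^2\,.
\end{equation}

We sum this over the boxes of the collection. The balls $B$ are disjoint, and
by (\ref{MQ}) and $R^2/\ell^3\le C\eps^2$ the last terms add up to at most
$Ca\eps\|\nabla\psi_<\|^2$. Multiplying by $1-c\eps$, with $c$ sufficiently
large, we find
\[
\frac b{R^3}\sum_Q\int_{x\sim y_Q}dx\,|\psi|^2
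\le(1-\eps)\|\nabla\psi_>\|^2+ca\eps\|\nabla\psi_<\|^2
+\tfrac12\sum_Q\int_\Lambda dx\,v(d(x,y_Q))|\psi|^2\,.
\]
The two gradient terms together equal
$\langle\psi,(-\Delta-t(-i\nabla))\psi\rangle$. This is
(\ref{dyseq}).\hfill$\square$

\end{document}
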